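\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\lis}{\operatorname{lis}}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\E}{\mathbb{E}}

\title{Sharp Adaptive Bounds for Testing Monotonicity on the Line\\ at Every Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belovs proved that $1/2$-testing monotonicity of a function $f\colon[n]\to[r]$ takes $\Omega(\log n)$ adaptive queries when $r=n^{3\log\log n}$.
We find the exact rate at which queries detect non-monotonicity, for every distance $\eps\in(0,1)$.
Our lower bounds hold for adaptive two-sided testers, and a polynomial range brings them within any fixed factor $1+\eta$ of the constants below.
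\begin{itemize}
\item The optimal advantage of $q=o(\log n)$ queries is $(1+o(1))(q-1)\Phi(\eps)/\ln n$ for an explicit function $\Phi$.
It equals $\eps$ for $\eps\le 1/2$ and grows as $\frac12\ln\frac1{1-\eps}$ when $\eps\to1$.
\item The query complexity with error $1/3$ is asymptotic to $\ln 2\cdot\ln(\eps n)/\Phi(\eps)$ when $\eps\to 0$ or $\eps\to1$, provided $\eps n\to\infty$ and $1-\eps=n^{-o(1)}$.
For fixed $\eps$, we determine it within a factor of $1.39$.
\end{itemize}
As a consequence, the query complexity is $\Theta\bigl(\log(2+\eps\min\{n,r\})/\log\frac1{1-\eps}\bigr)$ for all non-trivial $n$, $r$ and $\eps$.
\end{abstract}

\section{Introduction}

A function $f\colon[n]\to[r]$ is \emph{monotone} if it is non-decreasing.
It is \emph{$\eps$-far} from monotone if at least $\eps n$ of its values have to be changed to make it monotone.
Telling these two cases apart with few queries to $f$ is known as testing monotonicity on the line, or testing sortedness.
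It is one of the oldest problems in property testing.

For a randomised query algorithm, let $a_+$ be its smallest acceptance probability on a monotone function, and $a_-$ its largest acceptance probability on an $\eps$-far function.
Its \emph{advantage} is $a_+-a_-$.
It is an \emph{$\eps$-tester with error $\delta$} if $a_+\ge1-\delta$ and $a_-\le\delta$, and it is \emph{1-sided} if $a_+=1$.
Algorithms may be adaptive unless we say otherwise.
We write $\Adv_q(n,r,\eps)$ for the best advantage achievable with $q$ queries, and $Q_\delta(n,r,\eps)$ for the least worst-case number of queries of an $\eps$-tester with error $\delta$.

\paragraph{Prior work.}
Erg\"un et al.~\cite{EKKRV} gave a tester with $O(\eps^{-1}\log n)$ queries, and Belovs~\cite{Bel} improved this to $O(\eps^{-1}\log(\eps n))$.
In terms of the range, Pallavoor et al.~\cite{PRV} obtained $O(\eps^{-1}\log r)$.
For fixed $\eps$, Chandramouleeswaran et al.~\cite{CMV} recently rederived this bound by domain reduction.

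On the other side, Fischer~\cite{Fis} used Ramsey theory to extend the $\Omega(\log n)$ bound of~\cite{EKKRV} from comparison-based testers to all testers.
Chakrabarty and Seshadhri~\cite{CS} carried this method over to hypergrids and small $\eps$.
Both proofs need an enormous range.
Blais et al.~\cite{BRY} proved $\Omega(\log\min\{n,r\})$ for non-adaptive testers.

The closest work to ours is~\cite{Bel}.
Its main theorem is an adaptive $\Omega(k)$ bound for $1/2$-testing functions $[2^k]\to[k^{3k}]$, which is $\Omega(\log r/\log\log r)$ in terms of the range.
The same paper shows that the complexity is $\Theta(\eps^{-1}\log(\eps n))$ when $2/n\le\eps\le1/2$ and $r$ is large.
These results leave the leading constant undetermined, and for $\eps$ close to $1$ they do not give the order of magnitude.

\paragraph{Our results.}
Throughout the paper, $\lambda=1-\eps$ and $\Lambda=\ln(1/\lambda)$.
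Define
\begin{equation}\label{eqn:Phi}
\Phi(\eps)=\eps+\sum_{2\le j<1/\lambda}\Bigl(1-j\lambda-(j-1)\ln\frac{j\eps}{j-1}\Bigr).
\end{equation}
This function is continuous, equals $\eps$ for $\eps\le1/2$, and always lies between $\Lambda/2$ and $(\Lambda+\eps)/2$.
Our main result says that each query after the first one is worth exactly $\Phi(\eps)/\ln n$.

\begin{thm}\label{thm:main}
Fix $\eps\in(0,1)$.
\begin{itemize}
\item[(a)] For every $\eta>0$ there is a constant $C$ such that, for all large enough $n$, all $r\ge n^C$ and all $q\ge2$,
\[
\Adv_q(n,r,\eps)\le(1+\eta)\,\frac{(q-1)\Phi(\eps)}{\ln n}.
\]
\item[(b)] If $2\le q=o(\log n)$, then, for every $r$, there is a non-adaptive 1-sided $q$-query algorithm with advantage at least $(1-o(1))(q-1)\Phi(\eps)/\ln n$.
\end{itemize}
\end{thm}

Part (a) strengthens the main theorem of~\cite{Bel} in three respects: it covers every distance, its constant is optimal, and its range is polynomial.
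At $\eps=1/2$, the argument of~\cite{Bel} gives the rate $\ln2/\ln n$ per query, whereas the true rate is $1/(2\ln n)$.
To reach it, we replace swaps of adjacent blocks by sawtooth functions.
Part (b) rests on a sharp inequality between the longest monotone subsequence and a weighted count of violating pairs (Lemma~\ref{lem:ineq}), which shows that sawtooth functions are extremal.

Next we consider bounded error, and allow $\eps$ to vary.

\begin{thm}\label{thm:error}
Fix $\delta\in(0,1/2)$ and let $\kappa=\delta/(1-\delta)$.
Let $\eps$ and $r$ depend on $n$ so that $\eps n\to\infty$, $\lambda=n^{-o(1)}$ and $\eps r=(\eps n)^{\omega(1)}$.
Then
\[
(1-o(1))\max\Bigl\{\frac{1-\kappa}{\Phi(\eps)},\ \frac{\ln(1/\kappa)}{\Lambda}\Bigr\}
\le\frac{Q_\delta(n,r,\eps)}{\ln(\eps n)}
\le(1+o(1))\frac{\ln(1/\kappa)}{\Phi(\eps)}.
\]
The upper bound is attained at both ends of the interval of distances:
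\[
Q_\delta\sim\ln\frac1\kappa\cdot\frac{\ln(\eps n)}{\eps}\quad\text{if }\eps\to0,
\qquad\qquad
Q_\delta\sim\ln\frac1\kappa\cdot\frac{2\ln n}{\Lambda}\quad\text{if }\eps\to1 .
\]
\end{thm}

When both $\eps$ and $\delta$ are fixed, we do not obtain the exact constant.
The ratio of our two bounds is always at most $2$, is at most $2\ln2<1.39$ for $\delta=1/3$, and tends to $1$ as $\delta\to1/2$.
In the setting of~\cite{Bel}, that is, for $1/2$-testing functions $[2^k]\to[k^{3k}]$ with error $1/3$, the complexity lies between $0.69k$ and $0.97k$ for large $k$.
The asymptotic equality does not extend to all fixed $\eps$ and $\delta$, as we show at the end of Section~\ref{sec:error}.
We also leave open the exact constant for $r=n^c$ with $c$ fixed.

Up to constant factors, no assumption on the parameters is needed.
Call a triple $(n,r,\eps)$ \emph{non-trivial} if $\eps n\ge1$ and some function $[n]\to[r]$ is $\eps$-far from monotone.

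\begin{thm}\label{thm:all}
Uniformly over all non-trivial triples,
\[
Q_{1/3}(n,r,\eps)=\Theta\biggl(\frac{\log(2+\eps\min\{n,r\})}{\log\frac1{1-\eps}}\biggr).
\]
\end{thm}

For fixed $\eps$, this removes the $\log\log r$ factor from the bound of~\cite{Bel}.
For large $\eps$ and $r\ge n$, it says that distinguishing a sorted array from one with no sorted subsequence longer than $\lambda n$ takes $\Theta(\log n/\log(1/\lambda))$ queries.

We prove Theorem~\ref{thm:main} in Sections~\ref{sec:lower} and~\ref{sec:upper}, Theorem~\ref{thm:error} in Section~\ref{sec:error}, and Theorem~\ref{thm:all} in Section~\ref{sec:range}.

\section{Preliminaries}

We write $[n]=\{0,\dots,n-1\}$ and $z_+=\max\{z,0\}$, and $\log$ is the binary logarithm.
Let $\lis(f)$ be the largest size of a set on which $f$ is monotone.
Thus, $f$ is $\eps$-far iff $\lis(f)\le\lambda n$.

An \emph{assignment} $\alpha$ is a partial function, and $|\alpha|$ is the size of its domain.
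For a finite measure $\mu$ on functions, $\mu[\alpha]$ denotes the mass of the functions that extend $\alpha$.
As in~\cite{Bel}, lower bounds come from comparing these masses.

\begin{clm}\label{clm:compare}
Let $\mu$ be a distribution on monotone functions, and let a function drawn from $\nu$ be $\eps$-far with probability at least $1-\xi$.
If $\nu[\alpha]\ge\sigma\mu[\alpha]$ whenever $|\alpha|\le q$, then every $q$-query algorithm has $a_-\ge\sigma a_+-\xi$.
\end{clm}

\begin{proof}
We may assume $\sigma\ge0$.
Sum the inequality over the accepting leaves of a decision tree, and average over the randomness of the algorithm.
The acceptance probability on $\nu$ is then at least $\sigma a_+$.
It is also at most $a_-+\xi$.
\end{proof}

We will need an integral form of $\Phi$.
Let $\psi(t)=\sum_{j\ge1}(t-j)_+$.
This function is convex and non-decreasing, and it interpolates $\binom t2$ linearly between non-negative integers.
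Hence,
\begin{equation}\label{eqn:psi}
t(t-1)/2\le\psi(t)\le(t+1)(t-1)/2\qquad\text{for }t\ge1 .
\end{equation}
For $w\ge1$, put
\[
H(w)=(w-\eps)\,\psi\Bigl(\frac w{w-\eps}\Bigr)=\sum_{j\ge1}\bigl(j\eps-(j-1)w\bigr)_+ ,
\]
which is non-increasing in $w$.
Integrating term by term gives
\begin{equation}\label{eqn:PhiInt}
\Phi(\eps)=\int_1^\infty H(w)\,\frac{dw}{w^2}.
\end{equation}
By~\eqref{eqn:psi}, we have $0\le H(w)-\frac{\eps w}{2(w-\eps)}\le\frac\eps2$.
Since $\int_1^\infty\frac{\eps\,dw}{w(w-\eps)}=\Lambda$, this yields
\begin{equation}\label{eqn:PhiBounds}
\Lambda/2\le\Phi(\eps)\le(\Lambda+\eps)/2\le\Lambda .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:lower}

Following~\cite{Bel}, we place the arguments at the leaves of a tree, and let each internal node supply one digit of the value.
What changes is the gadget used at a node.
Ours has large constant arity and the following properties.

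\begin{lem}\label{lem:gadget}
Let $\eps_0,\eta,\zeta\in(0,1)$ and $\lambda_0=1-\eps_0$.
There are integers $b,m\ge2$ and distributions $Y$ and $N$ on functions $[b]\to[m]$ such that, with $p=(1+\eta)\Phi(\eps_0)/\ln b$:
\begin{itemize}
\item[(i)] every function in the support of $Y$ is strictly increasing;
\item[(ii)] a function $g\sim N$ has $\lis(g)\le\lambda_0b$ with probability at least $1-\zeta$;
\item[(iii)] $N[\alpha]\ge\bigl(1-p(|\alpha|-1)\bigr)Y[\alpha]$ for every non-empty assignment $\alpha$.
\end{itemize}
\end{lem}

There is no additive error in (iii).
In particular, a node at which only one child is visited reveals nothing, which is why $m$ need not grow with the depth of the tree.
We first derive the lower bound, and then prove the lemma.

\paragraph{The distributions.}
We work in a setting general enough for the later sections.
Fix $\eta\in(0,1/2]$, and consider a sequence of parameters $n,r,\eps$, together with an auxiliary real parameter $M$, such that
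\begin{equation}\label{eqn:setting}
\eps\to\eps^*\in[0,1],\qquad M\to\infty,\qquad\Lambda=o(\ln M),\qquad\eps n\ge M,\qquad\eps r\ge M^C .
\end{equation}
We will apply Lemma~\ref{lem:gadget} with $\eps_0$ and $\zeta$ that depend only on $\eps^*$ and $\eta$, and take any $C\ge1+\log_bm$.
Thus, $C$ depends only on $\eps^*$ and $\eta$.
All estimates are for large enough $M$, and the constants in $O(\eta)$ are absolute.

Let
\[
k=\lfloor(1-\eta)\log_bM\rfloor,\qquad\ell_0=M^\eta/\eps,\qquad
B=\Bigl\lfloor\frac n{\ell_0b^k}\Bigr\rfloor\ge1,\qquad
\ell=\Bigl\lfloor\frac n{Bb^k}\Bigr\rfloor .
\]
Then $\ell_0/2\le\ell\le2\ell_0$ and $\ell m^k\le M^C/\eps\le r$.
Also,
\begin{equation}\label{eqn:pk}
p/k=(1+O(\eta))\,\Phi(\eps_0)/\ln M .
\end{equation}

Take $\ell$ complete $b$-ary trees of depth $k$, and attach a function $g_s\colon[b]\to[m]$ to each internal node $s$.
Consider the leaf $(x_0,\dots,x_{k-1})\in[b]^k$ of tree $t\in[\ell]$, and let $s_0,\dots,s_{k-1}$ be its ancestors, starting from the root.
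Give this leaf the value
\[
t\,m^k+\sum_{i\in[k]}g_{s_i}(x_i)\,m^{k-1-i}.
\]
To obtain $f\colon[n]\to[r]$, list the values of all the leaves from left to right, repeat each of them $B$ times, and fill the remaining positions with $r-1$.
The remaining positions form less than a $1/\ell_0$ fraction of the domain.

For $J\subseteq[\ell]\times[k]$, define a distribution $\nu^J$ by sampling all the $g_s$ independently.
A node on level $i$ of tree $t$ uses $N$ if $(t,i)\in J$, in which case we call the level \emph{marked}, and uses $Y$ otherwise.
Let $\mu=\nu^\emptyset$.
By (i), $\mu$ is supported on monotone functions.

\begin{clm}\label{clm:ratio}
Let $q\ge1$ and $|\alpha|\le q$.
There are integers $c_{t,i}\ge0$ with $\sum_{t,i}c_{t,i}\le q-1$ such that, for every $J$,
\[
\nu^J[\alpha]\ge\mu[\alpha]\prod_{(t,i)\in J}(1-pc_{t,i})_+ .
\]
\end{clm}

\begin{proof}
Assume $\mu[\alpha]>0$.
Reading off the digits, we see that $f$ extends $\alpha$ iff each $g_s$ extends a certain assignment $\alpha_s$.
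The domain of $\alpha_s$ consists of the children of $s$ that lead to queried leaves.
Both $\mu[\alpha]$ and $\nu^J[\alpha]$ are therefore products over the nodes with non-empty $\alpha_s$.
Let $c_{t,i}$ be the sum of $|\alpha_s|-1$ over such nodes on level $i$ of tree $t$.
The inequality follows from (iii), because $\prod(1-z_s)_+\ge(1-\sum z_s)_+$ for $z_s\ge0$.
If tree $t$ has $q_t\ge1$ queried leaves, then $\sum_ic_{t,i}$ telescopes to $q_t-1$.
\end{proof}

Let $X_t\in[0,1]$ be the largest fraction of the leaves of tree $t$ on which the values are monotone, and let $\bar X$ be the average of the $X_t$.
Then
\begin{equation}\label{eqn:dist}
1-\lis(f)/n\ge(1-1/\ell_0)(1-\bar X).
\end{equation}

\begin{clm}\label{clm:far}
If tree $t$ has $u$ marked levels, then $\E X_t\le\lambda_0^j+\Pr[\Bin(u,1-\zeta)<j]$ for every integer $j\ge0$.
In particular, $\E X_t\le\lambda_0^u+\zeta u$.
\end{clm}

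\begin{proof}
Call a node $s$ \emph{short} if $\lis(g_s)\le\lambda_0b$, and let $e(x)$ be the number of short ancestors of a leaf $x$.
Let $A$ be a set of leaves on which the values are monotone.
Each $g_s$ is monotone on the children of $s$ that lead to $A$, so a short node has at most $\lambda_0b$ such children.
By induction on the depth, $\sum_{x\in A}\lambda_0^{-e(x)}\le b^k$.
Hence, $|A|\le\lambda_0^jb^k+|\{x:e(x)<j\}|$.
By (ii), each $e(x)$ stochastically dominates $\Bin(u,1-\zeta)$.
\end{proof}

\begin{lem}\label{lem:linear}
Assume~\eqref{eqn:setting} with $0<\eps^*<1$.
Every algorithm with $q\ge1$ queries satisfies
\[
a_-\ge\Bigl(1-(1+O(\eta))\frac{(q-1)\Phi(\eps)}{\ln M}\Bigr)a_+-O(M^{-\eta}).
\]
\end{lem}

\begin{proof}
Choose $\eps_0\in(\eps^*,1)$ with $\Phi(\eps_0)\le(1+\eta)\Phi(\eps^*)$, and let $\zeta=(\eps_0-\eps^*)/2$.
Let $\nu$ be the uniform mixture of $\nu^{[\ell]\times\{i\}}$ over $i\in[k]$.
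Averaging Claim~\ref{clm:ratio} over $i$ gives $\nu[\alpha]\ge(1-p(q-1)/k)\mu[\alpha]$.

Given $i$, the $X_t$ are independent, and $\E X_t\le\lambda_0+\zeta=1-\eps^*-\zeta$.
By Chebyshev's inequality and~\eqref{eqn:dist}, $f$ is $\eps$-far except with probability $O(1/\ell)=O(M^{-\eta})$.
Now apply Claim~\ref{clm:compare} and~\eqref{eqn:pk}.
\end{proof}

Theorem~\ref{thm:main}(a) follows by taking $M=\eps n$, increasing $C$ by one and rescaling $\eta$.
The term $O(M^{-\eta})$ is negligible because $q\ge2$.

\paragraph{The gadget.}
The proof of Lemma~\ref{lem:gadget} uses two lemmata.
The first one provides the order pattern.

\begin{lem}\label{lem:saw}
For all large enough $b$, there is a random permutation $\pi$ of $[b]$ such that $\lis(\pi)\le\lambda_0b$ always, and $\Pr[\pi(x)>\pi(y)]\le p$ for all $x<y$.
\end{lem}

\begin{proof}
Choose $\eps_1\in(\eps_0,1)$ with $\Phi(\eps_1)\le(1+\eta/2)\Phi(\eps_0)$.
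Sample a real $L\in[\ln b,\,b/\ln b]$ so that $\ln L$ is uniform, and an independent uniform $\varphi\in[0,1)$.
The sawtooth function
\[
G(x)=x-\eps_1L\lfloor x/L+\varphi\rfloor
\]
is almost surely injective on $[b]$.
Let $\pi$ be the permutation with the same order pattern.

The difference $G(x)-(1-\eps_1)x$ stays in an interval of length $L$.
So the values of $G$ on $[b]$ lie in an interval of length $(1-\eps_1)b+L$.
Each step of an increasing subsequence either increases the floor or raises $G$ by at least $1$.
Thus, $\lis(\pi)\le(1-\eps_1)b+L+b/L+2\le\lambda_0b$ for large $b$.

Fix $x<y$, and let $\tau=(y-x)/L$ and $j=\lceil\tau\rceil$.
Given $L$, the floor increases between $x$ and $y$ by $j$ with probability $\tau-j+1$, and by $j-1$ otherwise.
We have $G(x)>G(y)$ iff the former happens and $\tau<j\eps_1$.
As $\ln\tau$ is uniform on an interval of length $\ln b-2\ln\ln b$,
\[
\Pr[G(x)>G(y)]\le\frac1{\ln b-2\ln\ln b}\sum_{j\ge1:\ j\eps_1>j-1}\ \int_{j-1}^{j\eps_1}(\tau-j+1)\frac{d\tau}\tau
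=\frac{\Phi(\eps_1)}{\ln b-2\ln\ln b},
\]
which is at most $p$ for large $b$.
\end{proof}

The second lemma hides everything except the order pattern.
Such sequences are known, see Jakobsen et al.~\cite{JSC} and Gravin et al.~\cite{GST}.
We include a proof for completeness.

\begin{lem}\label{lem:hide}
For all $b$ and $\gamma>0$, there is a finitely supported random strictly increasing function $F\colon[b]\to\mathbb Z_{\ge0}$ with the following property.
If $S,S'\subseteq[b]$ have the same size, then the distributions of $F(S)$ and $F(S')$ are within total variation distance $\gamma$.
\end{lem}

\begin{proof}
We prove this for sets of size at most $t$ by induction on $t$.
The case $t=0$ is trivial.
Let $G$ work for $t-1$ and $\gamma/2$, let $h$ exceed all its possible values, and let $K\ge\max\{2,8b/\gamma\}$ be an integer.
Given $G$, sample $V\in\{1,\dots,K^h\}$ and $U_x\in\{1,\dots,K^{G(x)}\}$ uniformly and independently.
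Put $F(x)=V+U_0+\dots+U_x$.

Let $S=\{x_1<\dots<x_u\}$ with $1\le u\le t$.
Condition on $G$ and on all $U_y$ with $y\notin\{x_2,\dots,x_u\}$.
Then
\[
\bigl(F(x_1),\ F(x_2)-F(x_1),\ \dots,\ F(x_u)-F(x_{u-1})\bigr)
\]
is a translate of $(V,U_{x_2},\dots,U_{x_u})$.
Since $G$ is strictly increasing, each coordinate is shifted by at most a $2/K$ fraction of its range.
So the two tuples are within distance $2b/K\le\gamma/4$.
The second tuple is generated from $(G(x_2),\dots,G(x_u))$ by a rule that does not depend on $S$.
By induction, its distribution changes by at most $\gamma/2$ when $S$ is replaced by $S'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Take $b$ so large that Lemma~\ref{lem:saw} applies and $p\le1$.
Let $\gamma=\zeta p/(b2^b)$, and let $\pi$ and $F$ be independent and as in the two lemmata.
Let $Y_0$ and $N_0$ be the distributions of $F$ and $F\circ\pi$.
They satisfy (iii) up to the deficits
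\[
d(\alpha)=\Bigl(\bigl(1-p(|\alpha|-1)\bigr)Y_0[\alpha]-N_0[\alpha]\Bigr)_+ ,
\]
which we will remove by adding a little mass to both measures.

Fix a non-empty $S\subseteq[b]$.
By the union bound over consecutive elements, $\pi$ is increasing on $S$ with probability at least $1-p(|S|-1)$.
For each such $\pi$, the restrictions of $F\circ\pi$ and $F$ to $S$ are within distance $\gamma$.
So the deficits of the assignments with domain $S$ sum to at most $\gamma$.
Let $P$ be the measure that, for each non-empty $\alpha$, puts mass $d(\alpha)$ on the extension of $\alpha$ by zeroes.
Its total mass is $\Delta\le2^b\gamma$.
The measures $Y_0$ and $N_0+P$ satisfy (iii), and it remains to equalise their masses.

By (iii) for single points, the numbers
\[
e(x,v)=(N_0+P)[x\mapsto v]-Y_0[x\mapsto v]
\]
are non-negative.
For each $x$, they sum to $\Delta$.
Let $R$ be the measure that, for each $(x,v)$, puts mass $e(x,v)$ on the strictly increasing function $y\mapsto v+y-x$.
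It has total mass $b\Delta$, and $R[x\mapsto v]\ge e(x,v)$.
Let $Z$ be a measure with marginals $Z[x\mapsto v]=R[x\mapsto v]-e(x,v)$.
All these marginals have mass $(b-1)\Delta$, so a scaled product measure will do.
Define
\[
Y=Y_0+\tfrac1pR,\qquad N=N_0+P+Z+\tfrac{1-p}pR .
\]
We have $N[x\mapsto v]=Y[x\mapsto v]$ for all $x$ and $v$, and both measures have mass $1+b\Delta/p\le1+\zeta$.
For $|\alpha|\ge2$,
\[
N[\alpha]\ge\bigl(1-p(|\alpha|-1)\bigr)Y_0[\alpha]+(1-p)\tfrac1pR[\alpha]\ge\bigl(1-p(|\alpha|-1)\bigr)Y[\alpha].
\]
Normalise both measures, and translate their finitely many values into some $[m]$.
Then (i) and (iii) hold.
So does (ii), because $N_0$ has weight at least $1-\zeta$ in $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(b)}\label{sec:upper}

Like earlier testers~\cite{EKKRV,Bel}, ours spreads its effort evenly over the scales of distance.
Assume $\eps n\ge1$, let $D=\lceil\eps n\rceil$, and define
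\[
\rho(d)=\int_0^1\!\!\int_d^{d+1}\frac{dv\,du}{v-u},
\qquad
W=\sum_{d=1}^D\rho(d)=\int_0^1\ln\frac{D+1-u}{1-u}\,du=\ln(\eps n)+O(1).
\]
The following \emph{star test} has a parameter $s\ge1$.
It is non-adaptive and 1-sided, and makes at most $s+1$ queries.
\[
\fbox{\parbox{.9\textwidth}{
\begin{enumerate}
\item Query $f$ at a uniformly random $x\in[n]$.
\item Do the following $s$ times independently.
Draw $d\in\{1,\dots,D\}$ with probability $\rho(d)/W$.
If $x+d<n$, query $f(x+d)$, and reject if $f(x)>f(x+d)$.
\item Otherwise, accept.
\end{enumerate}}}
\]
Let $\theta(x)$ be the probability that one iteration of step 2 rejects, given $x$.
The key fact is the following inequality.
Its case $\beta=0$ says that the test with $s=1$ rejects with probability at least $\Phi(\eps)/W$.

\begin{lem}\label{lem:ineq}
If $f$ is $\eps$-far from monotone and $V\subseteq[n]$ has size $(1-\beta)n$, then
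\[
W\sum_{x\in V}\theta(x)\ge\bigl(1-3\sqrt{\beta/\eps}\,\bigr)\,n\,\Phi(\eps).
\]
\end{lem}

\begin{proof}
We first replace $f$ by a function of slope $1$.
Let $L(x)$ be the largest length of a non-decreasing subsequence of $f$ that ends at $x$, so that $1\le L(x)\le\min\{x+1,\lambda n\}$.
For real $u\in[0,n)$, define
\[
h(u)=\max\bigl\{L(\lfloor u\rfloor)-1+u-\lfloor u\rfloor,\ \ u-\eps n\bigr\}.
\]
On each cell $[x,x+1)$, we have $h(u)=u+e_x$ for a constant $e_x$.
Moreover, $0\le h(u)\le\lambda n$ and $u-\eps n\le h(u)\le u$.

Call $(u,v)$ an \emph{inversion} if $u<v$ and $h(u)>h(v)$.
In this case, $u$ and $v$ lie in different cells and $v-u<\eps n$, so $1\le\lfloor v\rfloor-\lfloor u\rfloor\le D$.
Also, $f(\lfloor u\rfloor)>f(\lfloor v\rfloor)$.
Indeed, otherwise $L(\lfloor v\rfloor)\ge L(\lfloor u\rfloor)+1$, and both terms of the maximum are larger at $v$ than at $u$.
Let $U$ be the union of the cells of $V$.
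By the definition of $\rho$,
\[
W\sum_{x\in V}\theta(x)\ge I,\qquad\text{where}\qquad
I=\iint_{\text{inversions in }U^2}\frac{du\,dv}{v-u}.
\]

We evaluate $I$ by counting the intersections of the graph of $h$ with lines of negative slope, in the manner of Crofton's formula.
For $w>1$, let $h_w(u)=h(u)+(w-1)u$, and let $c(w,z)$ be the number of $u\in U$ with $h_w(u)=z$.
A pair $u<v$ is an inversion iff $h_w(u)=h_w(v)=z$ for some $w>1$ and $z$, and then $(w,z)$ is unique.
For $u$ in cell $x$ and $v$ in cell $y$, this correspondence reads
\[
u=\frac{z-e_x}w,\qquad v=\frac{z-e_y}w,\qquad\text{so}\qquad
\Bigl|\frac{\partial(u,v)}{\partial(w,z)}\Bigr|=\frac{v-u}{w^2}.
\]
Summing over the pairs of cells, we get
\[
I=\int_1^\infty\frac{dw}{w^2}\int\binom{c(w,z)}2\,dz .
\]
The function $h_w$ has slope $w$, so $\int c(w,z)\,dz=w(1-\beta)n$.
Its values lie in $[0,(w-\eps)n]$.
Jensen's inequality for $\psi$ now gives
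\[
I\ge n\int_1^\infty(w-\eps)\,\psi\Bigl(\frac{(1-\beta)w}{w-\eps}\Bigr)\frac{dw}{w^2}.
\]
If $\beta=0$, this is $n\Phi(\eps)$ by~\eqref{eqn:PhiInt}.

If $\beta>0$, let $K=\sqrt{\eps/\beta}$.
We may assume $K>3$.
Put $t=w/(w-\eps)$.
The slope of $\psi$ on $[0,t]$ is at most $t$, so~\eqref{eqn:psi} implies
\[
\psi((1-\beta)t)\ge\psi(t)-\beta t^2\ge\Bigl(1-\frac{2\beta t}{t-1}\Bigr)\psi(t)=\Bigl(1-\frac{2w}{K^2}\Bigr)\psi(t).
\]
Hence, $I\ge(1-2/K)\,n\int_1^KH(w)\,dw/w^2$.
As $H$ is non-increasing,
\[
\int_K^\infty H(w)\frac{dw}{w^2}=\frac1K\int_1^\infty H(Kw)\frac{dw}{w^2}\le\frac{\Phi(\eps)}K .
\]
Therefore, $I\ge(1-3/K)\,n\Phi(\eps)$.
\end{proof}

The freedom to discard a few points lets us show that sharing $x$ among $s$ pairs costs almost nothing.

\begin{lem}\label{lem:star}
Let $T=W/\Phi(\eps)$ and $\gamma=(s/(\eps T))^{1/3}$.
The star test rejects every $\eps$-far function with probability at least $(1-4\gamma)s/T$.
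\end{lem}

\begin{proof}
Assume $\gamma<1/4$, and let $\theta'(x)=\min\{\theta(x),\gamma/s\}$.
The rejection probability is at least
\[
\E_x\bigl[1-(1-\theta'(x))^s\bigr]\ge(1-\gamma)\,s\,\E_x\theta'(x).
\]
So it suffices to prove $\E_x\theta'(x)\ge(1-3\gamma)/T$.
Let $V=\{x:\theta(x)\le\gamma/s\}$ have size $(1-\beta)n$.
If $\beta\gamma/s\ge1/T$, the points outside $V$ already contribute $1/T$.
Otherwise, $\beta/\eps<s/(\gamma\eps T)=\gamma^2$, and the points of $V$ contribute enough by Lemma~\ref{lem:ineq}.
\end{proof}

For fixed $\eps$ and $s=q-1=o(\log n)$, we have $\gamma=o(1)$ and $W\sim\ln n$.
This proves Theorem~\ref{thm:main}(b).

\section{The Case of Bounded Error}\label{sec:error}

To match independent repetitions of the star test, we need a version of Lemma~\ref{lem:linear} that decays exponentially in $q$.
We get it by marking levels independently.

\begin{lem}\label{lem:exp}
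Assume~\eqref{eqn:setting}.
Let $\Psi=\Lambda$ if $\eps^*<1$, and $\Psi=\Lambda/2$ if $\eps^*=1$.
Every algorithm with $q\ge1$ queries satisfies
\[
a_-\ge\exp\Bigl(-(1+O(\eta))\frac{q\Psi}{\ln M}\Bigr)a_+-o(1).
\]
\end{lem}

\begin{proof}
We partition $[\ell]\times[k]$ into groups, and put each group into $J$ independently with probability $\vartheta=o(1)$.
Let $\nu$ be the resulting mixture of the $\nu^J$.
For a group $\Gamma$, let $c_\Gamma$ be the sum over $\Gamma$ of the numbers $c_{t,i}$ from Claim~\ref{clm:ratio}.
Since $1-\vartheta z\ge(1-\vartheta)^z$ for $z\in[0,1]$,
\[
\nu[\alpha]\ge\mu[\alpha]\prod_\Gamma\bigl(1-\vartheta\min\{1,pc_\Gamma\}\bigr)\ge(1-\vartheta)^{pq}\mu[\alpha].
\]
By Claim~\ref{clm:compare}, it suffices to arrange that $\vartheta p\le(1+O(\eta))\Psi/\ln M$, and that $f\sim\nu$ is $\eps$-far with probability $1-o(1)$.

First, let $\eps^*<1$, and put $c=(1-\eps^*)/2$, so that eventually $\lambda\ge c$.
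Let the groups be singletons, and take
\[
\eps_0=1/2,\qquad\zeta=\eta c^2/8,\qquad\vartheta=2(1+\eta)\Lambda/k .
\]
The bound on $\vartheta p$ follows from~\eqref{eqn:pk}.
We have $\lambda-\lambda^{1+\eta}\ge\eta\lambda^2\Lambda$ and $\Lambda\ge\eps$, so Claim~\ref{clm:far} gives
\[
\E X_t\le(1-\vartheta/2)^k+\zeta\vartheta k\le\lambda^{1+\eta}+4\zeta\Lambda\le\lambda-\eta c^2\eps/2 .
\]
Thus, the variables $1-X_t\in[0,1]$ are independent and identically distributed, their mean is at least $(1+\eta c^2/2)\eps$, and their variance is at most their mean.
As $\ell\eps\to\infty$, Chebyshev's inequality and~\eqref{eqn:dist} show that $f$ is $\eps$-far with probability $1-o(1)$.

Now let $\eps^*=1$.
Let the groups be the sets $[\ell]\times\{i\}$, and take
\[
\lambda_0=e^{-1/\eta},\qquad\zeta=(\lambda_0/4)^{1/\eta},\qquad j=\lceil(1+\eta)\eta\Lambda\rceil,\qquad\vartheta=(1+2\eta)j/k .
\]
Here $j\to\infty$ and $\vartheta=o(1)$.
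By~\eqref{eqn:PhiBounds}, $\Phi(\eps_0)\le(1+\eta)/(2\eta)$, and the bound on $\vartheta p$ again follows from~\eqref{eqn:pk}.
With probability $1-o(1)$, at least $u=\lceil(1+\eta)j\rceil\le2j$ levels are marked.
Given any such $J$, Claim~\ref{clm:far} yields
\[
\E\bar X\le\lambda_0^j+\Pr[\Bin(u,1-\zeta)<j]\le\lambda_0^j+2^u\zeta^{\eta j}\le2\lambda_0^j\le2\lambda^{1+\eta}=o(\lambda).
\]
Also, $1/\ell_0\le M^{-\eta}=o(\lambda)$.
By Markov's inequality and~\eqref{eqn:dist}, $\lis(f)\le\lambda n$ with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
For the lower bounds, we may pass to a subsequence on which $\eps$ converges.
Then~\eqref{eqn:setting} holds with $M=\eps n$ for every $\eta$.
A tester has $a_+\ge1-\delta$ and $a_-/a_+\le\kappa$.
As $\eta$ is arbitrary, Lemma~\ref{lem:exp} gives
\[
Q_\delta\ge(1-o(1))\ln(1/\kappa)\ln(\eps n)/\Psi .
\]
We always have $\Psi\le\Lambda$.
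If $\eps^*\in\{0,1\}$, then $\Psi\sim\Phi(\eps)$, and all the lower bounds follow because $\ln(1/\kappa)\ge1-\kappa$.
If $0<\eps^*<1$, the remaining bound $(1-\kappa)/\Phi(\eps)$ follows from Lemma~\ref{lem:linear}.

For the upper bound, let $T=W/\Phi(\eps)\sim\ln(\eps n)/\Phi(\eps)$.
We have $\eps T=W$ if $\eps\le1/2$, and $\eps T\ge W/(2\Lambda)$ otherwise.
So $\eps T\to\infty$.
Take $s=\lceil\sqrt{\eps T}\,\rceil$.
By Lemma~\ref{lem:star}, one star test rejects an $\eps$-far function with probability at least $(1-o(1))s/T$.
Since $s\to\infty$ and $s=o(T)$, independent repetitions with $(\ln(1/\kappa)+o(1))T$ queries in total achieve $a_+=1$ and $a_-\le\kappa$.
Finally, reject outright with probability $\delta$, and run this algorithm otherwise.
Then $a_+=1-\delta$ and $a_-\le(1-\delta)\kappa=\delta$.
\end{proof}

The upper bound of Theorem~\ref{thm:error} is not asymptotically tight for every fixed $\eps$ and $\delta$.
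Take $\eps=2/3$ and $\delta=1/4$, so that $\kappa=1/3$.
The bound is then $\frac{\ln3}{1-\ln(4/3)}\ln n>1.54\ln n$.
A single round of the binary search test of~\cite{EKKRV}, a version of which appears in the next section, has $a_+=1$ and $a_-\le\lambda=\kappa$.
Hence, $Q_{1/4}\le\log n+1<1.45\ln n$ for large $n$.

\section{The Case of Small Range}\label{sec:range}

In this section we prove Theorem~\ref{thm:all}.
Let $R=\ln(2+\eps\min\{n,r\})/\Lambda$.
Every function has $\lis(f)\ge\max\{1,n/r\}$.
So a non-trivial triple has $\lambda\ge1/\min\{n,r\}$, and $R=\Omega(1)$.

\paragraph{Lower bound.}
Suppose $Q_{1/3}/R\to0$ along a sequence of non-trivial triples.
As $Q_{1/3}\ge1$, we have $R\to\infty$.
Pass to a subsequence on which $\eps$ converges, and $\eps\min\{n,r\}$ either tends to infinity or is bounded.

In the first case, \eqref{eqn:setting} holds with $\eta=1/2$ and $M=(\eps\min\{n,r\})^{1/C}$.
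Lemma~\ref{lem:exp} gives $Q_{1/3}=\Omega(\ln M/\Lambda)=\Omega(R)$, a contradiction.

In the second case, $\eps\to0$ and $R=O(1/\eps)$.
The left half of $[n]$ contains $\Omega(1/\eps)$ disjoint intervals of length $\lceil\eps n\rceil$, and the indicator function of each of them is $\eps$-far.
Distinguishing a random one of these from the zero function takes $\Omega(1/\eps)$ queries, again a contradiction.

\paragraph{Upper bound.}
By Lemma~\ref{lem:ineq} with $\beta=0$ and~\eqref{eqn:PhiBounds}, repeating the test with $s=1$ gives a 1-sided tester with $O(1+\log(2+\eps n)/\Lambda)$ queries.
It remains to replace $n$ by $r$.

For $\eps\ge1/2$, we reduce the domain by sampling, as in~\cite{CMV}, but we keep track of $\lambda$ instead of $\eps$.
Draw $n'$ independent uniform points of $[n]$ and sort them, without making any queries.
Consider the auxiliary order on $[n]$ that compares the pairs $(f(x),x)$ lexicographically.
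By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{DKW}, $O(t^{-2})$ samples estimate the densities of all the intervals of a total order to within $t$, with probability $9/10$.
We use it with $t=1/(2r^2)$, so $n'=O(r^4)$.

Take a monotone subsequence of the sample.
For each of its values $v$, add all the points of $f^{-1}(v)$ between its first and last points with this value.
The function $f$ is monotone on the resulting set, so this set has density at most $\lambda$ if $f$ is $\eps$-far.
The set is also a union of at most $r$ intervals of the auxiliary order.
Hence, with probability $9/10$, all monotone subsequences of the sample have length at most $(\lambda+\frac1{2r})n'\le\frac32\lambda n'$.
Running the above tester on the sample takes $O(1+\log n'/\log\frac2{3\lambda})=O(\log r/\Lambda)$ queries.

For $\eps<1/2$, we use binary search~\cite{EKKRV} with early stopping, as in~\cite{PRV}.
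Take the binary search tree on $[n]$ obtained by splitting at medians, and give its root the real interval $[0,r-1]$.
If a node $x$ has the interval $[v,v']$, let $f'(x)$ be the point of this interval closest to $f(x)$.
Give the left and the right child of $x$ the intervals $[v,f'(x)]$ and $[f'(x),v']$, respectively.
Then $f'$ is monotone, and $f'=f$ if $f$ is monotone.
So it suffices to compare $f$ with $f'$ at $t=\lceil3/\eps\rceil$ random points.

To compute $f'(x)$, walk from the root towards $x$, and stop early if the interval is a single point.
The intervals at depth $i$ have disjoint interiors and integer endpoints, so fewer than $r$ of them have positive length.
The path to a random $x$ passes through a given node at depth $i$ with probability at most $2^{-i}$.
Thus, the expected number of distinct queries is at most
\[
t+\sum_{i\ge0}\min\{2^i,\ t,\ tr2^{-i}\}=O\bigl(t\log(2+r/t)\bigr)=O\bigl(\log(2+\eps r)/\Lambda\bigr).
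\]
Stop and accept if ten times this bound is exceeded.
The error is at most $e^{-3}+1/10<1/3$, which completes the proof.
\qed

\end{document}
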